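\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ti}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathbf J}
\newcommand{\I}{\mathbf I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title[Biorthogonal functions and indices of higher rank]
{Rains's biorthogonal functions\\ and superconformal indices of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren proved that a $q$-beta integral with one continuous and one discrete variable, which arises as a three-dimensional superconformal index, decouples into two copies of Rahman's functional. We extend this to arbitrary rank. A Selberg-type integral with $n$ continuous and $n$ discrete variables is shown to decouple into two copies of a functional due to Gustafson, with an explicit constant and for arbitrary balanced fluxes. This gives biorthogonal systems labelled by pairs of partitions. If the number of parameters is raised from $6$ to $2m+6$, we prove that the integral is generically a sum of exactly $\binom{n+m}{n}$ decoupled terms.
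\end{abstract}

\maketitle

\section{Introduction}

Selberg's integral and its descendants are the natural source of orthogonality measures in several variables. For instance, the multivariable Askey--Wilson integral belongs to the Koornwinder polynomials \cite{ko}. One level higher, polynomials give way to biorthogonal rational functions. In one variable these are Rahman's ${}_{10}W_9$-functions \cite{rah}. In several variables they are limits of the elliptic functions of Rains \cite{ra1,ra2}, and the measure comes from an integral of Gustafson \cite{gu}; see \cite{br1,br2}.

The elliptic theory has a feature that is lost in this limit. As Spiridonov \cite{sp1} discovered, its biorthogonal functions carry two indices, one for each nome. In the work of Rains, each index becomes a partition. Rosengren \cite{ro} found that the two-index structure reappears for basic hypergeometric functions, provided that the integration is coupled to a sum over $\mathbb Z$. Such sum-integrals occur as superconformal indices of three-dimensional gauge theories \cite{ga}.

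To state his result, let $b_1\dotsm b_6=q$ and $c_k=b_kq^{N_k}$, where the integers $N_k$ (the fluxes) add up to zero. Write $u=q^{-x/2}z$ and $v=q^{x/2}z$. Then, by \cite[Prop.~4.1]{ro},
\begin{multline}\label{ros}
\sum_{x\in\mathbb Z}\oint f(u)g(v)\,\frac{(u^{-1}-u)(v-v^{-1})}{z^{6x}}\prod_{k=1}^6\frac{(qu^\pm/b_k)_\infty}{(c_kv^\pm)_\infty}\,\frac{dz}{2\pi\ti z}\\
=\frac{2}{\prod_{k=1}^6q^{\binom{N_k}2}b_k^{N_k}}\prod_{1\le k<l\le 6}\frac{(q/b_kb_l)_\infty}{(c_kc_l)_\infty}\;\J_b(f)\,\J_c(g).
\end{multline}
Here $f$ and $g$ are rational functions with prescribed poles, and $\J$ is the functional for which Rahman's functions are biorthogonal. Rosengren calls this factorization \emph{decoupling}, and deduces a two-index biorthogonality from it \cite[Cor.~4.2]{ro}.

Our aim is to prove these results for the root system $C_n$. A new parameter $s$ appears, with its own flux $M$. Put $t=sq^M$ and assume that
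$$s^{2n-2}b_1\dotsm b_6=t^{2n-2}c_1\dotsm c_6=q.$$
Let $u_i=q^{-x_i/2}z_i$ and $v_i=q^{x_i/2}z_i$, and let $\Delta$ be the Weyl denominator. We show in Theorem \ref{mt} that
\begin{multline}\label{main}
\sum_{x\in\mathbb Z^n}\oint f(u)g(v)\,\frac{(-1)^n\Delta(u)\Delta(v)}{\prod_{i}z_i^{(2n+4)x_i}}
\prod_{i=1}^n\prod_{k=1}^6\frac{(qu_i^\pm/b_k)_\infty}{(c_kv_i^\pm)_\infty}
\prod_{i<j}\frac{(qu_i^\pm u_j^\pm/s)_\infty}{(tv_i^\pm v_j^\pm)_\infty}\,\varpi(z)\\
=2^nn!\,\kappa\prod_{j=0}^{n-1}\left(\frac{(t,q/s^{j+1})_\infty}{(t^{j+1},q/s)_\infty}\prod_{1\le k<l\le 6}\frac{(qs^{-j}/b_kb_l)_\infty}{(t^jc_kc_l)_\infty}\right)\J_b(f)\,\J_c(g),
\end{multline}
where $\kappa$ is the monomial \eqref{kappa} and $\J$ is now Gustafson's functional. The test functions are all hyperoctahedrally symmetric rational functions that satisfy Rosengren's conditions in each variable. The theorem also allows $x_i$ and $N_k$ to be half-integers. It yields a biorthogonal system labelled by two partitions (Corollary \ref{bc}).

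We also determine what replaces decoupling when there are $2m+6$ parameters $b_k$. The sum-integral is then a bilinear form in $f$ and $g$ of rank at most $\binom{n+m}n$, with equality for generic parameters (Theorem \ref{rt}). Rosengren's identity is the case $n=1$, $m=0$. We do not treat the Saalsch\"utz-level integral that is also studied in \cite{ro}.

Several earlier results are close to ours. For lens spaces, where the sum is finite, multivariable elliptic sum-integrals were obtained by Spiridonov \cite{sp2} and by Kels and Yamazaki \cite{ky}. The special case $f=g=1$ of \eqref{main} is what one expects as a formal limit of the type II integral in \cite{sp2}, from which we also borrow the idea of a half-integer sector. That special case is also expected from the dualities for symplectic gauge groups in \cite{ac,be}. Binomial coefficients of the above kind appear as ranks of $q$-difference systems in \cite{ai,tv} and, for elliptic integrals with no discrete variable, in the determinant formula of Ito and Noumi \cite{in}. In physics, finite factorizations of indices are predicted by the theory of holomorphic blocks \cite{bdp}. We know of no earlier version of the decoupling identity or the biorthogonality for these sum-integrals when $n>1$, nor an earlier proof of the rank formula.

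In \cite{ro}, the identity \eqref{ros} is obtained by shifting parameters in its known special case $f=g=1$. For $n>1$, such shifts produce only very special test functions, so we argue differently. We perform the sum first, with $v$ fixed, which produces a theta function of $v$. We then bound the rank of the remaining integral by Aomoto's $q$-integration by parts \cite{ao}, in the form used for $BC_n$ in \cite{ai,if,in}. The constant is found last, by a limit transition similar to one in \cite{if}. Thus we do not assume \eqref{ros}. The results that we quote are van Diejen's sum \eqref{vd}, Gustafson's integral \eqref{gus} and, for Corollary \ref{bc} only, Rains's biorthogonality.

The paper is organized accordingly. The sum is studied in \S\ref{bs}. The integral, Gustafson's functional and its biorthogonal functions are the subject of \S\ref{bf}. The two parts are combined in \S\ref{si}.

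We fix $q$ with $0<|q|<1$ and a value of $\log q$, which defines all real powers of $q$. We write $(a)_\infty=\prod_{j\ge0}(1-aq^j)$, $(a)_k=(a)_\infty/(aq^k)_\infty$ and $\theta(a)=(a,q/a)_\infty$. Lists and the sign $\pm$ indicate products, so $(az^\pm w^\pm)_\infty$ has four factors. Recall that
\begin{equation}\label{qp}
\theta(aq^k)=(-1)^kq^{-\binom k2}a^{-k}\theta(a),\qquad k\in\mathbb Z.
\end{equation}
The group $W$, of order $2^nn!$, acts on $(\mathbb C^*)^n$ by permuting and inverting the variables. A function is \emph{antisymmetric} if it changes sign under each transposition and each inversion. We put
$$\Delta(z)=\prod_{i=1}^n(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1}),\qquad \varpi(z)=\prod_{i=1}^n\frac{dz_i}{2\pi\ti z_i},$$
and $q^xz=(q^{x_1}z_1,\dots,q^{x_n}z_n)$. The space of $W$-invariant Laurent polynomials of degree at most $d$ in each variable is denoted $\cP_d$. It is the $n$th symmetric power of the corresponding one-variable space, so $\dim\cP_d=\binom{n+d}n$. \emph{Generic} means outside a countable union of proper analytic subsets.

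\section{Bilateral summations}\label{bs}

\subsection{Bilateral series as theta functions}

Fix $\ep\in\{0,1\}$ and let $X=(\mathbb Z+\ep/2)^n$. For $x\in X$, put
$$\chi_x(v)=\prod_{i=1}^nq^{x_i^2}v_i^{-2x_i}.$$
We also need the products $E(v)=\prod_{i<j}v_i^{-1}\theta(v_iv_j^\pm)$ and
$$D(v)=\Delta(v)\prod_i(qv_i^{\pm2})_\infty\prod_{i<j}(qv_i^\pm v_j^\pm)_\infty=E(v)\prod_i\bigl(-v_i^{-1}\theta(v_i^2)\bigr).$$
If $u=q^{-x}v$ and $N\in\mathbb Z+\ep/2$, then \eqref{qp} gives
\begin{gather}
\label{tr}\chi_x(v)\prod_i\theta(bu_i^\pm)=\bigl((-1)^{\ep}q^{N^2-N}b^{2N}\bigr)^n\prod_i\theta(bq^Nv_i^\pm),\\
\label{ed}\chi_x(v)^{n-1}E(u)=(-1)^{\ep\binom n2}E(v),\qquad \chi_x(v)^{n+1}D(u)=(-1)^{\ep\binom{n+1}2}D(v).
\end{gather}

Let $\cT_K$ be the space of antisymmetric holomorphic functions on $(\mathbb C^*)^n$ with
$$\Theta(qv_1,v_2,\dots,v_n)=(qv_1^2)^{-K}\Theta(v).$$
When $n=1$, this means that the Laurent coefficients satisfy $a_{-j}=-a_j$ and $a_{j+2K}=q^{j+K}a_j$, which leaves $a_1,\dots,a_{K-1}$ free. In general, $\cT_K$ is the $n$th exterior power of the one-variable space, so $\dim\cT_K=\binom{K-1}n$. Note that $D\in\cT_{n+1}$, and that multiplication by $\prod_i\theta(av_i^\pm)$ maps $\cT_K$ to $\cT_{K+1}$.

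From now on $K=n+m+2$, where $m\ge0$, except that we allow $m=-1$ in Lemma \ref{cl} and \eqref{vd}. Given non-zero parameters $b=(b_1,\dots,b_{2m+6})$ and $s$, let
$$A_b(u)=\Delta(u)\prod_{i,k}(qu_i^\pm/b_k)_\infty\prod_{i<j}(qu_i^\pm u_j^\pm/s)_\infty.$$
We call $(b,s)$ \emph{balanced} if
\begin{equation}\label{bal}
s^{2n-2}b_1\dotsm b_{2m+6}=q^{m+1}.
\end{equation}
Our space of test functions, $V(b)$, consists of all
\begin{equation}\label{vs}
f(u)=\frac{P(u)}{\prod_{i,k}(qu_i^\pm/b_k)_{d_k}},\qquad d_k\in\mathbb Z_{\ge0},\quad P\in\cP_d,\quad d=\sum_kd_k.
\end{equation}
For $n=1$ and $m=0$, this is the space $V$ of \cite{ro}. The product $A_bf$ is holomorphic, since it equals $A_{b'}P$ with $b_k'=b_kq^{-d_k}$. We define
\begin{equation}\label{sd}
S_b(f)(v)=\sum_{x\in X}\chi_x(v)^K\,(A_bf)(q^{-x}v).
\end{equation}

\begin{lemma}\label{cl}
Suppose that $|q^{m+2}s^{2i-2n}|<|b_1\dotsm b_{2m+6}|$ for $1\le i\le n$. Then \eqref{sd} converges absolutely, locally uniformly in $v$, $b$ and $s$, and $S_b(f)\in\cT_K$. The convergence persists if each factor $(a)_\infty$ is replaced by its majorant $[a]=\prod_{j\ge0}(1+|aq^j|)$.
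\end{lemma}

For balanced parameters the hypothesis reads $|qs^{2i-2}|<1$. It thus holds for $|s|\le1$ and slightly beyond.

\begin{proof}
If $|w|=|q|^\eta$, then
$$[aw][a/w]\le C\,|q|^{-\eta^2/2}\,|aq^{-1/2}|^{|\eta|},$$
with $C$ locally bounded in $a\ne0$. Indeed, for $\eta\ge0$ the factor $[aw]$ is bounded, and the step $\eta\mapsto\eta+1$ multiplies the quotient of $[a/w]$ and the right-hand side by $1+|q|^{\eta+1}/|a|$.

Let $v$ vary in a compact set, and write $u=q^{-x}v$ and $|u_i|=|q|^{\eta_i}$. By symmetry, we may assume that $|\eta_1|\ge\dots\ge|\eta_n|$. Up to constants, the factors $\chi_x^K$, $\Delta$, $P$, and the two products in $A_{b'}$ are bounded by the products over $i$ of
\begin{gather*}
|q|^{K\eta_i^2},\qquad |q|^{-(n+1-i)|\eta_i|},\qquad |q|^{-d|\eta_i|},\\
|q|^{-(m+3)\eta_i^2}\Bigl|q^{m+3+d}\big/{\textstyle\prod_k}b_k\Bigr|^{|\eta_i|},\qquad |q|^{-(n-1)\eta_i^2}\,|q/s^2|^{(n-i)|\eta_i|},
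\end{gather*}
respectively. The quadratic exponents cancel, so the term is
$$O\Bigl(\prod_i\bigl|q^{m+2}s^{2i-2n}\big/{\textstyle\prod_k}b_k\bigr|^{|\eta_i|}\Bigr).$$
This proves convergence. Antisymmetry follows from $\chi_{wx}(wv)=\chi_x(v)$ for $w\in W$. The quasi-periodicity follows by shifting $x_1$, as $(x_1,v_1)\mapsto(x_1+1,qv_1)$ fixes $u$ and divides $\chi_x(v)$ by $qv_1^2$.
\end{proof}

\subsection{Van Diejen's summation}

For $m=-1$, the series \eqref{sd} with $f=1$ is a multivariable ${}_6\psi_6$-sum. By van Diejen's theorem \cite[Thm.~1]{vd}, under the hypothesis of Lemma \ref{cl},
\begin{equation}\label{vd}
\sum_{x\in X}\frac{A_{b_1,\dots,b_4}(q^{-x}v)}{D(q^{-x}v)}=Y:=\prod_{j=0}^{n-1}\frac{(q,q/s^{j+1})_\infty\prod_{1\le k<l\le4}(qs^{-j}/b_kb_l)_\infty}{(q/s,\,qs^{j+2-2n}/b_1b_2b_3b_4)_\infty}.
\end{equation}
As the result is independent of $v$, the value of $\ep$ is immaterial. We will reach this sum as a limit from the case $m=0$, using the test functions
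\begin{equation}\label{fl}
f_L(u)=\prod_{i=1}^n\frac{(b_5u_i^\pm)_L}{(qu_i^\pm/b_6)_L}\in V(b).
\end{equation}

\begin{proposition}\label{lp}
Let $m=0$, and let $(b,s)$ be balanced with $|s|<1$ and $|q|\le|b_5b_6|<1$. For any $N\in\mathbb Z+\ep/2$ we have, locally uniformly in $v$,
$$\lim_{L\to\infty}S_b(f_L)(v)=(-1)^{\ep\binom n2}\bigl(q^{N^2-N}b_5^{2N}\bigr)^n\,Y\,D(v)\prod_i\theta(b_5q^Nv_i^\pm).$$
\end{proposition}

\begin{proof}
We have
$$(A_bf_L)(u)=A_{b_1,\dots,b_4}(u)\prod_i(qu_i^\pm/b_5)_\infty\,(b_5u_i^\pm)_L\,(q^{L+1}u_i^\pm/b_6)_\infty.$$
Since $|q/b_6|\le|b_5|$, the last two factors are together bounded by $[b_5u_i][b_5/u_i]$. Hence the series is dominated, uniformly in $L$, by the majorant in Lemma \ref{cl} for the parameters $(b_1,\dots,b_5,q/b_5)$. By \eqref{bal}, the hypothesis of that lemma becomes $|b_5b_6s^{2i-2}|<1$, which holds. The limit is therefore
$$\sum_{x\in X}\chi_x(v)^{n+2}A_{b_1,\dots,b_4}(u)\prod_i\theta(b_5u_i^\pm),\qquad u=q^{-x}v.$$
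Now apply \eqref{tr}, \eqref{ed} and \eqref{vd}.
\end{proof}

\subsection{The range of the summation}

The next fact is only needed for the lower bound in Theorem \ref{rt}.

\begin{proposition}\label{sur}
For generic balanced $(b,s)$ with $|s|<1$, the map $S_b\colon V(b)\to\cT_K$ is onto.
\end{proposition}

\begin{proof}
Take $d_{2m+6}=m+1$ and all other $d_k=0$ in \eqref{vs}. Then $P\mapsto S_b(f)$ is a map $\cP_{m+1}\to\cT_K$ between spaces of the same dimension. Its determinant is holomorphic on the connected manifold of balanced parameters with $0<|s|<|q|^{-1/2n}$. So it is enough to find one point where the map is injective. We take $s=1$ and $b_{k+m+2}=1/b_k$ for $1\le k\le m+2$, the parameters being otherwise generic.

When $s=1$, the function $A_b(u)$ is $E(u)$ times a product of one-variable weights. By \eqref{ed}, our map is then $\pm E(v)$ times the $n$th symmetric power of the map for $n=1$. We may thus assume that $n=1$. For $1\le k\le m+2$, the weight $A_{b'}(u)$ contains the factor $(qu/b_k,qb_k/u)_\infty$, and $u=b_k$ is the only point of $b_kq^{\mathbb Z}$ where it does not vanish. Hence $S_b(f)(q^{\ep/2}b_k)$ is a non-zero multiple of $P(b_k)$. These $m+2$ values determine $P\in\cP_{m+1}$.
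\end{proof}

\section{Biorthogonal rational functions}\label{bf}

\subsection{Contours}

For non-zero parameters $c=(c_1,\dots,c_{2m+6})$ and $t$, let
$$B_c(v)=\frac{(-1)^n\Delta(v)}{\prod_{i,k}(c_kv_i^\pm)_\infty\prod_{i<j}(tv_i^\pm v_j^\pm)_\infty}.$$
We integrate against $B_c$ over the customary contours \cite{ra2}. Since the poles of the test functions force us away from the torus, we include a precise description.

Let $\Omega$ be the connected open set of all $(c,t)$ such that $|t|<1$ and $t^iq^jc_kc_l\ne1$ for all $i,j\ge0$ and all $k,l$. By a \emph{height} for $(c,t)$ we mean a smooth function $\rho\colon\mathbb C^*\to\mathbb R$, equal to $\log|v|$ outside a compact set, such that
$$\rho(1/v)=-\rho(v),\qquad\rho(qv)<\rho(v),\qquad\rho(tv)<\rho(v),\qquad\rho(c_k)<0.$$
After a small odd perturbation, $0$ is a regular value. Let $\mathcal C=\{\rho=0\}$, oriented as the boundary of $\{\rho<0\}$. Then $\mathcal C=\mathcal C^{-1}$ encloses the points $c_kq^j$ and the curves $tq^j\mathcal C$ for $j\ge0$. In particular, $B_c$ has no poles on $\mathcal C^n$. We write $\oint$ for the integral over $\mathcal C^n$.

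\begin{lemma}\label{hl}
Heights exist for all $(c,t)\in\Omega$. If $\Phi$ is holomorphic on $(\mathbb C^*)^n$, then $\oint\Phi B_c\,\varpi$ is independent of the height. It is holomorphic in $(c,t)$ and in any parameters on which $\Phi$ depends holomorphically. If all $|c_k|<1$, it is the integral over the unit torus.
\end{lemma}

\begin{proof}
Let $\Sigma=\{c_kt^iq^j;\ i,j\ge0,\ 1\le k\le 2m+6\}$ and $\sigma\in(0,1)$. Take a smooth function $0\le\beta\le1$, supported very close to $1$, with $\beta(1)=1$. Define the finite sum
$$\psi(v)=\sigma\sum_{a\in\Sigma}\max(0,1+\log|a|)\,\beta(v/a),$$
and put $\rho(v)=\log|v|-\psi(v)+\psi(1/v)$. Since $1/c_k\notin\Sigma$, we have $\rho(c_k)<0$ for $\sigma$ close to $1$. For $y\in\{q,t\}$,
$$\rho(yv)-\rho(v)=\log|y|+\{\psi(v)-\psi(yv)\}+\{\psi(1/yv)-\psi(1/v)\}.$$
Each bracket is at most $-\sigma\log|y|$, because $y\Sigma\subseteq\Sigma$. They are not both positive, because $yaa'\ne1$ for $a,a'\in\Sigma$. Thus $\rho$ is a height.

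The heights form a convex set. Along a segment $\rho_\tau$ of heights, the compact set $\{(v,\tau);\ \rho_\tau(v_1)=\dots=\rho_\tau(v_n)=0\}$ avoids the poles. After replacing $(0,\dots,0)$ by a nearby regular value, Stokes' theorem shows that the two end cycles give the same integral. Finally, a height for $(c,t)$ is also a height for nearby parameters, and $\log|v|$ is a height if all $|c_k|<1$.
\end{proof}

\subsection{The rank of a pairing}

Assume that $|t|<1$ and
\begin{equation}\label{gen}
t^ic_kc_l\notin q^{\mathbb Z}\qquad\text{for all $i\ge0$ and all $k,l$}.
\end{equation}
Let $g\in V(c)$ have numerator $P$ and exponents $d_k$, as in \eqref{vs}. Then $B_cg$ is a non-zero constant times $B_aP$, where $a_k=c_kq^{-d_k}$, and $(a,t)\in\Omega$. Using a height for $(a,t)$, we define
$$\langle g,\Theta\rangle_c=\oint g\,\Theta\,B_c\,\varpi,\qquad g\in V(c),\quad\Theta\in\cT_K.$$
A height remains a height when the $d_k$ are decreased, so this is a well-defined bilinear form. Its rank is the largest size of a non-vanishing minor.

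\begin{proposition}\label{rp}
If $(c,t)$ is balanced and satisfies \eqref{gen}, then $\langle\,\cdot\,,\cdot\,\rangle_c$ has rank at most $\binom{n+m}n$. Equality holds for generic balanced parameters.
\end{proposition}

\begin{proof}[Proof of the upper bound]
Fix exponents $d_k$ with $e=d-m-1\ge0$. It suffices to bound the rank of the form $\oint P\,\Theta B_a\,\varpi$ on $\cP_d\times\cT_K$, for $(a,t)\in\Omega$ such that
\begin{equation}\label{ab}
t^{2n-2}a_1\dotsm a_{2m+6}=q^{-e}.
\end{equation}
We will construct many polynomials in its kernel. Let
$$F(v)=v_1^{-K}\prod_k(1-a_kv_1)\prod_{j=2}^n(1-tv_1v_j^\pm).$$
Let $h(y)$ be a polynomial of degree at most $e$ in $y+1/qy$. Let $G$ belong to the space $\cP_d$ in the variables $v'=(v_2,\dots,v_n)$. Put
$$\Lambda(h,G)=\frac1{\Delta(v)}\sum_{w\in W}\operatorname{sgn}(w)\,w\bigl(F(v)h(v_1)\Delta(v')G(v')\bigr).$$
This is a $W$-invariant Laurent polynomial.

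We first check that $\Lambda(h,G)\in\cP_d$. The expression being antisymmetrized has degree at most $n+d$ in each of $v_2,\dots,v_n$, and at most $K+e=n+d+1$ in $v_1$. If $h_e$ is the coefficient of $y^e$ in $h$, the coefficients of $v_1^{K+e}$ and $v_1^{-K-e}$ in $Fh$ are $h_et^{2n-2}\prod_ka_k$ and $h_eq^{-e}$. They are equal by \eqref{ab}, so these terms cancel on antisymmetrizing in $v_1$. As $\Delta$ has degree $n$ in each variable, the claim follows.

Next, we show that
\begin{equation}\label{van}
\oint\Lambda(h,G)\,\Theta B_a\,\varpi=0,\qquad\Theta\in\cT_K.
\end{equation}
This holds on all of $\Omega$, without \eqref{ab}. By Lemma \ref{hl}, we may assume that $|a_k|<1$ and integrate over the unit torus. Since $\Psi=\Theta B_a/\Delta$ is antisymmetric, the integral equals
$$2^nn!\oint\Psi(v)F(v)h(v_1)\Delta(v')G(v')\,\varpi(v).$$
Fix $v'$ on the torus. The quasi-periodicity of $\Theta$ gives
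$$\Psi(qv_1,v')F(1/qv_1,v')=\Psi(v)F(v).$$
As $\Psi$ is antisymmetric, this means that $H(v_1)=\Psi(v)F(v)h(v_1)$ satisfies $H(1/qv_1)=-H(v_1)$. The denominator of $H$ has been reduced to
$$\prod_k(qa_kv_1,a_k/v_1)_\infty\prod_{j\ge2}(qtv_1v_j^\pm,tv_j^\pm/v_1)_\infty$$
times factors independent of $v_1$. So $H$ is holomorphic for $1\le|v_1|\le1/|q|$. Its means over the two boundary circles are equal by Cauchy's theorem, and opposite by the reflection. This proves \eqref{van}.

It remains to bound the codimension in $\cP_d$ of the span of all $\Lambda(h,G)$. This is an algebraic question, which we first answer for $t=1$. In that case,
$$\frac{F(v)h(v_1)\Delta(v')}{\Delta(v)}=\frac{\varphi(v_1)}{v_1-v_1^{-1}},\qquad\varphi(y)=y^{-m-3}h(y)\prod_k(1-a_ky).$$
Hence $\Lambda(h,G)$ is a non-zero multiple of the symmetrization of $(\Lambda_1h)(v_1)G(v')$, where
$$(\Lambda_1h)(y)=\frac{\varphi(y)-\varphi(1/y)}{y-y^{-1}}.$$
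For generic $a$, the map $\Lambda_1$ is injective. Indeed, suppose that $\varphi(y)=\varphi(1/y)$. From $\varphi(1/a_1)=0$ we get $h(a_1)=0$, hence $h(1/qa_1)=0$, hence $h(qa_1)=0$, and so on; thus $h=0$. The cokernel of $\Lambda_1$ in the one-variable space $\cP_d$ therefore has dimension $(d+1)-(e+1)=m+1$. The quotient of the $n$-variable space $\cP_d$ by the span of all $\Lambda(h,G)$ is the $n$th symmetric power of this cokernel. Its dimension is $\binom{n+m}n$.

The coefficients of $\Lambda(h,G)$ are polynomials in $(a,t)$, and the variety \eqref{ab} is irreducible. So the codimension is at most $\binom{n+m}n$ on a non-empty Zariski open subset of that variety. By \eqref{van}, all minors of larger size vanish on a dense subset of its intersection with $\Omega$. By continuity, they vanish on the whole intersection.
\end{proof}

\begin{proof}[Proof of generic equality]
Take $d=m$, so that $t^{2n-2}\prod_ka_k=q$ and $\dim\cP_m=\binom{n+m}n$. Minors are holomorphic, so it suffices to find one such $(a,t)$ for which the form has full rank on $\cP_m$. We take $|a_k|<1$ and use the unit torus. Note that
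\begin{equation}\label{bd}
B_a(v)D(v)=\prod_iw(v_i)\prod_{i<j}\frac{(v_i^\pm v_j^\pm)_\infty}{(tv_i^\pm v_j^\pm)_\infty},\qquad w(y)=\frac{(y^{\pm2})_\infty}{\prod_k(a_ky^\pm)_\infty}.
\end{equation}
Choose distinct points $\zeta_1,\dots,\zeta_{m+1}$ on the open upper half of the unit circle. With $\lambda$ generic, let $U$ be the span of the functions
$$\vartheta_l(y)=\theta(\lambda y^\pm)\prod_{k\ne l}\theta(\zeta_ky^\pm),\qquad1\le l\le m+1.$$
Then $\vartheta_l(\zeta_k)\ne0$ if and only if $k=l$. Moreover, $D\cdot\operatorname{Sym}^nU\subseteq\cT_K$.

As $t$ increases to $1$, the last product in \eqref{bd} tends boundedly to $1$ almost everywhere on the torus. So our form on $\cP_m\times D\cdot\operatorname{Sym}^nU$ tends to the $n$th symmetric power of the one-variable form $\oint P\vartheta w\,\varpi$. It is now enough to show that the latter is non-degenerate for some $a$ with $\prod_ka_k=q$ and $|a_k|<1$.

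For $1\le k\le m+1$, take $a_k=r\zeta_k$ and $a_{k+m+1}=r/\zeta_k$. Let the last four parameters equal $q^{1/4}r^{-(m+1)/2}$. Then $(1-r^2)w$ contains Poisson kernels centred at the points $\zeta_k^{\pm1}$. As $r$ increases to $1$,
$$(1-r^2)\oint P\vartheta w\,\varpi\to\sum_{k=1}^{m+1}C_kP(\zeta_k)\vartheta(\zeta_k),\qquad C_k\ne0.$$
This limit is non-degenerate on $\cP_m\times U$, which completes the proof.
\end{proof}

\subsection{The Gustafson functional}

For the rest of \S\ref{bf}, let $m=0$ and let $(c,t)$ be balanced and subject to \eqref{gen}. Put $\Theta_0(v)=D(v)\prod_i\theta(c_6v_i^\pm)\in\cT_{n+2}$. Then
\begin{equation}\label{gw}
\Theta_0(v)B_c(v)=\prod_i\frac{(v_i^{\pm2},qv_i^\pm/c_6)_\infty}{\prod_{k=1}^5(c_kv_i^\pm)_\infty}\prod_{i<j}\frac{(v_i^\pm v_j^\pm)_\infty}{(tv_i^\pm v_j^\pm)_\infty}.
\end{equation}
Gustafson \cite[Thm.~2.1]{gu} proved that
\begin{equation}\label{gus}
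\langle1,\Theta_0\rangle_c=Z(c):=2^nn!\prod_{j=0}^{n-1}\frac{(t)_\infty\prod_{k=1}^5(qt^{-j}/c_kc_6)_\infty}{(q,t^{j+1})_\infty\prod_{1\le k<l\le5}(t^jc_kc_l)_\infty}
\end{equation}
when $|c_1|,\dots,|c_5|<1$. By Lemma \ref{hl}, this extends to our parameters, and $Z(c)\ne0$ by \eqref{gen}. We define the \emph{Gustafson functional} on $V(c)$ by
$$\J_c(g)=\langle g,\Theta_0\rangle_c/Z(c).$$
For $n=1$, it is Rahman's functional as given in \cite[\S3.1]{ro}. Since all $2\times2$ minors of the pairing vanish by Proposition \ref{rp}, we obtain the following.

\begin{corollary}\label{jc}
For all $g\in V(c)$ and $\Theta\in\cT_{n+2}$,
$$\langle g,\Theta\rangle_c=\J_c(g)\,\langle1,\Theta\rangle_c.$$
\end{corollary}

Taking $\Theta=D\prod_i\theta(c_kv_i^\pm)$ shows that $\J_c$ is symmetric in $c_1,\dots,c_6$.

When the parameters are $(b,s)$, we denote the functional by $\J_b$. Multiplying the weight \eqref{gw} for $(b,s)$ by the function \eqref{fl} amounts to replacing $(b_5,b_6)$ by $(b_5q^L,b_6q^{-L})$. Hence \eqref{gus} gives
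\begin{equation}\label{jf}
\J_b(f_L)=\prod_{j=0}^{n-1}\prod_{k=1}^4\frac{(s^jb_kb_5)_L}{(qs^{-j}/b_kb_6)_L}.
\end{equation}

\subsection{Rains's biorthogonal functions}\label{rs}

Nothing in this subsection is new; we only specialize results of Rains, as in \cite{br1,br2}. For a partition $\lambda$ of length at most $n$, with conjugate $\lambda'$, let
\begin{gather*}
C^0_\lambda(y)=\prod_{(i,j)\in\lambda}(1-q^{j-1}t^{1-i}y),\qquad
C^-_\lambda(y)=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda_j'-i}y),\\
C^+_\lambda(y)=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i+j-1}t^{2-\lambda_j'-i}y).
\end{gather*}
We write $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$. A hat indicates that each factor $1-y$ is replaced by $\theta(y;p)=\prod_{j\ge0}(1-p^jy)(1-p^{j+1}/y)$.

For generic parameters with $t^{2n-2}e_1\dotsm e_6=pq$, Rains \cite{ra1,ra2} constructed $W$-invariant elliptic functions $\tilde R_\lambda(v;e_1{:}e_2,e_3,e_4;e_5,e_6)$. They have at most simple poles, located at $v_i^\pm\in e_5q^{\mathbb Z_{<0}}p^{\mathbb Z}$, and are unchanged by $p$-shifts of the $e_k$ that preserve the balancing. Consider the density
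$$\prod_i\frac{\prod_{k=1}^6\Gamma(e_kv_i^\pm)}{\Gamma(v_i^{\pm2})}\prod_{i<j}\frac{\Gamma(tv_i^\pm v_j^\pm)}{\Gamma(v_i^\pm v_j^\pm)},\qquad\Gamma(y)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/y}{1-p^iq^jy},$$
normalized to have total mass $1$. By \cite[Thms.~8.4 and 8.10]{ra2}, as restated in \cite[\S3]{br1}, the integral of $\tilde R_\lambda(v;\dots;e_5,e_6)\tilde R_\mu(v;\dots;e_6,e_5)$ against it is
\begin{equation}\label{en}
\delta_{\lambda\mu}\,\frac{\hat C^-_\lambda(pq,t)\,\hat C^+_\lambda(\alpha,pq\alpha/t)}{\hat C^0_{2\lambda^2}(pq\alpha)}\prod_y\frac{\hat C^0_\lambda(pq\alpha/y)}{\hat C^0_\lambda(y)}.
\end{equation}
Here $\alpha=1/e_5e_6$, and $y$ runs through $t^n$, $t^{n-1}e_1e_k$ for $k=2,3,4$, and $t^{1-n}/e_1e_k$ for $k=5,6$. The contour may be taken to be our $\mathcal C^n$, for $p$ small, with a height that takes the poles of the two functions into account.

We choose $e=(c_1,\dots,c_5,pc_6)$ and define
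$$Q_\lambda(v;c,t)=\lim_{p\to0}\tilde R_\lambda(v;c_1{:}c_2,c_3,c_4;c_5,pc_6).$$
To see that the limit exists, use the explicit expression for $\tilde R_\lambda$ as a finite sum of quotients of theta functions \cite[\S\S2--3]{br1}. Once $p$ has been removed from the parameters of the binomial coefficients by ellipticity, each theta function has the form $\theta(y;p)$ or $\theta(py;p)$ with $y$ independent of $p$. These tend to $1-y$ and $1-1/y$. In each term, $v_i$ occurs in equally many pairs of factors in the numerator and the denominator. Thus $Q_\lambda\in V(c)$, with poles only at $v_i^\pm\in c_5q^{\mathbb Z_{<0}}$.

Let $R_\lambda$ be $Q_\lambda$ with $c_5$ and $c_6$ interchanged. Then $Q_\lambda R_\mu\in V(c)$. As $p\to0$, the elliptic density tends to \eqref{gw} uniformly on $\mathcal C^n$. Taking the limit in \eqref{en} by means of $\theta(py;p)=-\theta(y;p)/y$ gives, for generic parameters,
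\begin{equation}\label{bo}
\J_c(Q_\lambda R_\mu)=\delta_{\lambda\mu}\,h_\lambda(c,t),
\end{equation}
where, with $a=1/c_5c_6$,
\begin{multline}\label{hn}
h_\lambda(c,t)=\frac{C^-_\lambda(q,t)\,C^+_\lambda(a,qa/t)\,C^0_\lambda(qa/t^n)}{q^{|\lambda|}\,t^{2\sum_i(i-1)\lambda_i}\,C^0_{2\lambda^2}(qa)\,C^0_\lambda(t^n)}\\
\times\prod_{k=2}^4\frac{C^0_\lambda(qat^{1-n}/c_1c_k)}{C^0_\lambda(t^{n-1}c_1c_k)}\prod_{k=5}^6\frac{C^0_\lambda(qt^{n-1}c_1/c_k)}{C^0_\lambda(t^{1-n}/c_1c_k)}.
\end{multline}
For $n=1$, these are Rahman's functions, normalized to equal $1$ at $v=c_1$.

\section{Superconformal indices}\label{si}

\subsection{The index as a bilinear form}

Fix $m\ge0$ and fluxes $N_k\in\mathbb Z+\ep/2$ and $M\in\mathbb Z$ such that
$$N_1+\dots+N_{2m+6}+(2n-2)M=0.$$
Let $(b,s)$ be balanced, and put $c_k=b_kq^{N_k}$ and $t=sq^M$. Then $(c,t)$ is also balanced. We assume that $|s|,|t|<1$ and that \eqref{gen} holds; it then holds for $(b,s)$ as well. For $f\in V(b)$ and $g\in V(c)$, define
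\begin{equation}\label{id}
\I(f,g)=\sum_{x\in X}\oint\chi_x(v)^K\,(A_bf)(q^{-x}v)\,(B_cg)(v)\,\varpi(v).
\end{equation}
In the variables $z=q^{-x/2}v$, we have $\chi_x(v)=\prod_iz_i^{-2x_i}$. So for $m=\ep=0$ this is the left-hand side of \eqref{main}.

The contour in \eqref{id} does not depend on $x$. By Lemma \ref{cl}, the series converges absolutely and
\begin{equation}\label{is}
\I(f,g)=\langle g,S_b(f)\rangle_c.
\end{equation}
This description treats $f$ and $g$ differently, but their roles can be reversed. Let $\I^*$ be the form obtained by interchanging $(b,s)$ and $(c,t)$, which changes the signs of the fluxes.

\begin{lemma}\label{sl}
There is a constant $\gamma\ne0$, independent of $f$ and $g$, such that $\I(f,g)=\gamma\,\I^*(g,f)$.
\end{lemma}

\begin{proof}
We compare the term $x$ of $\I$ with the term $-x$ of $\I^*$, using $u=q^{-x}v$ as integration variable in the latter. Since $\chi_{-x}(u)=1/\chi_x(v)$, the quotient of the integrands is
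$$\chi_x(v)^{2K}\prod_{i,k}\frac{\theta(b_ku_i^\pm)}{\theta(c_kv_i^\pm)}\prod_{i<j}\frac{\theta(su_i^\pm u_j^\pm)}{\theta(tv_i^\pm v_j^\pm)}.$$
Apply \eqref{tr} to the first product, and its one-variable case to each of the variables $v_iv_j$ and $v_i/v_j$ in the second. This cancels $2m+6+2(n-1)=2K$ factors $\chi_x(v)$. What remains is a monomial $\gamma$ in the parameters, independent of $x$ and $v$.

We must also compare the contours. Fix $x$, the fluxes, and the numerators of $f$ and $g$. Let $d_k$ and $d_k'$ be the exponents in their denominators. We may drop the balancing condition, as only one term is involved. By Lemma \ref{hl}, both terms are holomorphic on a connected set of parameters $(b,s)$. So we may assume that $|b_kq^{-d_k}|<1$ and $|c_kq^{-d_k'}|<1$. The two cycles are then the tori $|v_i|=1$ and $|u_i|=1$.

The integrand is a Laurent polynomial times a product of quotients $(q/y)_\infty/(y')_\infty$, where $(y,y')$ is one of
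$$(b_kq^{-d_k}u_i^{\sigma},\ c_kq^{-d_k'}v_i^{\sigma}),\qquad(su_i^{\sigma}u_j^{\sigma'},\ tv_i^{\sigma}v_j^{\sigma'}),\qquad\sigma,\sigma'\in\{1,-1\}.$$
In each case $y'/y\in q^{\mathbb Z}$. Such a quotient has a pole only if both $y$ and $y'$ lie in $q^{\mathbb Z_{\le0}}$. On the torus $|v_i|=|q|^{\tau x_i}$, where $0\le\tau\le1$, we have $|y|^\tau|y'|^{1-\tau}<1$. These tori therefore avoid the poles, and they connect the two cycles.
\end{proof}

The same argument with $\tau=1/2$ shows that, if $f=g=1$ and all $|b_kc_k|<1$, each integral in \eqref{id} may be taken over $|z_i|=1$. This is the contour used for indices in physics.

\subsection{Decoupling and biorthogonality}

We can now prove the main result.

\begin{theorem}\label{mt}
Let $m=0$. For all $f\in V(b)$ and $g\in V(c)$,
\begin{equation}\label{dec}
\I(f,g)=\I(1,1)\,\J_b(f)\,\J_c(g).
\end{equation}
Moreover,
\begin{equation}\label{ev}
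\I(1,1)=2^nn!\,\kappa\prod_{j=0}^{n-1}\left(\frac{(t,q/s^{j+1})_\infty}{(t^{j+1},q/s)_\infty}\prod_{1\le k<l\le6}\frac{(qs^{-j}/b_kb_l)_\infty}{(t^jc_kc_l)_\infty}\right),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=(-1)^{(M+\ep)\binom n2}\,q^{M\binom{n+1}3}\,\frac{\bigl(q^{\binom M2}s^M\bigr)^{n(n-1)(2n-7)/6}}{\prod_{k=1}^6\bigl(q^{\binom{N_k}2}b_k^{N_k}\bigr)^n}.
\end{equation}
\end{theorem}

If $\ep=1$, then $\prod_kb_k^{N_k}$ is to be read as $q^{1/2}s^{1-n}\prod_kb_k^{N_k-1/2}$. The singularities of \eqref{ev} at $s\in q^{\mathbb Z_{>0}}$ are removable.

\begin{proof}
By \eqref{is} and Corollary \ref{jc}, $\I(f,g)=\J_c(g)\,\I(f,1)$. Applying the same fact to $\I^*$, Lemma \ref{sl} gives
$$\I(f,1)=\gamma\,\I^*(1,f)=\gamma\,\J_b(f)\,\I^*(1,1)=\J_b(f)\,\I(1,1).$$
This proves \eqref{dec}.

Both sides of \eqref{ev} are holomorphic on the connected set of balanced parameters with $|s|<1$ and $(c,t)\in\Omega$. We may thus assume that the parameters are generic and $|q|<|b_5b_6|<1$. By \eqref{dec},
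$$\I(1,1)=\frac{\langle1,S_b(f_L)\rangle_c}{\J_b(f_L)}$$
for every $L$. Let $L\to\infty$, using Proposition \ref{lp} with $N=N_5$ in the numerator and \eqref{jf} in the denominator. The resulting integral is \eqref{gus} with $c_5$ and $c_6$ interchanged; call its value $Z'$. We obtain
$$\I(1,1)=(-1)^{\ep\binom n2}\bigl(q^{N_5^2-N_5}b_5^{2N_5}\bigr)^n\,Y\,Z'\prod_{j=0}^{n-1}\prod_{k=1}^4\frac{(qs^{-j}/b_kb_6)_\infty}{(s^jb_kb_5)_\infty}.$$
By \eqref{bal}, the last factor in the denominator of $Y$ is $(s^jb_5b_6)_\infty$. All factors now agree with \eqref{ev}, except that for each pair $\{k,5\}$ we have
$$\frac{(qt^{-j}/c_kc_5)_\infty}{(s^jb_kb_5)_\infty}=\frac{\theta(t^jc_kc_5)}{\theta(s^jb_kb_5)}\cdot\frac{(qs^{-j}/b_kb_5)_\infty}{(t^jc_kc_5)_\infty}.$$
Hence \eqref{ev} holds with
\begin{equation}\label{k2}
\kappa=(-1)^{\ep\binom n2}\bigl(q^{N_5^2-N_5}b_5^{2N_5}\bigr)^n\prod_{j=0}^{n-1}\prod_{k\ne5}\frac{\theta(t^jc_kc_5)}{\theta(s^jb_kb_5)}.
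\end{equation}

To simplify this, choose logarithms so that \eqref{bal} holds additively, and put
$$\eta=\tfrac12\log q,\qquad\beta_k=\log b_k+N_k\eta,\qquad\tau=\log s+M\eta.$$
Then $\sum_k\beta_k+(2n-2)\tau=2\eta$. By \eqref{qp}, the theta quotient in \eqref{k2} equals
$$(-1)^{e_{jk}}\exp\bigl(-e_{jk}(j\tau+\beta_k+\beta_5-\eta)\bigr),\qquad e_{jk}=jM+N_k+N_5.$$
The sum of all $e_{jk}$ is congruent to $M\binom n2$ modulo $2$. The balancing conditions give
\begin{multline*}
\sum_{k\ne5}e_{jk}(j\tau+\beta_k+\beta_5-\eta)=\sum_kN_k\beta_k+2N_5(\beta_5-\eta)\\
+(4j-2n+2)(N_5\tau+M\beta_5)+\bigl(5j^2-4(n-1)j\bigr)M\tau+(2n-2-3j)M\eta.
\end{multline*}
When we sum over $j$, the second term cancels the power of $q^{N_5^2-N_5}b_5^{2N_5}$ in \eqref{k2}, and the third term contributes zero. This leaves
$$\kappa=(-1)^{(M+\ep)\binom n2}\exp\Bigl(-n\sum_kN_k\beta_k+\frac{n(n-1)(2n-7)}6M\tau-\frac{n(n-1)}2M\eta\Bigr),$$
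which equals \eqref{kappa} since $\sum_kN_k=(2-2n)M$.
\end{proof}

For $n=1$ and $\ep=0$, Theorem \ref{mt} is \eqref{ros}. For the biorthogonality, let $Q_\lambda$ and $R_\lambda$ be the functions of \S\ref{rs} with parameters $(b,s)$. Let $Q_\lambda'$ and $R_\lambda'$ be those with parameters $(\tilde c,t)$, where $\tilde c$ is any permutation of $c$. Since $\J_c$ is symmetric in its parameters, \eqref{dec} and \eqref{bo} give the following extension of \cite[Cor.~4.2]{ro}.

\begin{corollary}\label{bc}
Let $m=0$ and let the parameters be generic. For all partitions $\lambda,\mu,\nu,\xi$ of length at most $n$,
$$\I\bigl(Q_\lambda R_\mu,\,Q'_\nu R'_\xi\bigr)=\delta_{\lambda\mu}\,\delta_{\nu\xi}\,h_\lambda(b,s)\,h_\nu(\tilde c,t)\,\I(1,1),$$
where $h$ is given by \eqref{hn} and $\I(1,1)$ by \eqref{ev}.
\end{corollary}

In other words, the functions $Q_\lambda(q^{-x/2}z)Q'_\nu(q^{x/2}z)$ and $R_\mu(q^{-x/2}z)R'_\xi(q^{x/2}z)$ are biorthogonal with respect to the sum-integral in \eqref{main}.

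\subsection{More parameters}

Finally, we return to general $m$.

\begin{theorem}\label{rt}
For all $n\ge1$ and $m\ge0$, and all fluxes as above, there are linear functionals $\mathbf L_r$ on $V(b)$ and $\mathbf L_r'$ on $V(c)$ such that
$$\I(f,g)=\sum_{r=1}^{\binom{n+m}n}\mathbf L_r(f)\,\mathbf L_r'(g).$$
For generic parameters, there is no such expression with fewer terms. In particular, the sum-integral decouples for generic parameters if and only if $m=0$.
\end{theorem}

\begin{proof}
The minimal number of terms is the rank of $\I$. By \eqref{is}, this is at most the rank of $\langle\,\cdot\,,\cdot\,\rangle_c$, with equality when $S_b$ is onto. The result thus follows from Propositions \ref{sur} and \ref{rp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} A.\ Amariti and L.\ Cassia, \emph{$USp(2N_c)$ SQCD$_3$ with antisymmetric: dualities and symmetry enhancements}, J.\ High Energy Phys.\ 2019, no.\ 2, 013.

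\bibitem{ao} K.\ Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J.\ Math.\ Anal.\ 18 (1987), 545--549.

\bibitem{ai} K.\ Aomoto and M.\ Ito, \emph{A determinant formula for a holonomic $q$-difference system associated with Jackson integrals of type $BC_n$}, Adv.\ Math.\ 221 (2009), 1069--1114.

\bibitem{bdp} C.\ Beem, T.\ Dimofte and S.\ Pasquetti, \emph{Holomorphic blocks in three dimensions}, J.\ High Energy Phys.\ 2014, no.\ 12, 177.

\bibitem{be} S.\ Benvenuti, \emph{A tale of exceptional $3d$ dualities}, J.\ High Energy Phys.\ 2019, no.\ 3, 125.

\bibitem{br1} F.\ J.\ van de Bult and E.\ M.\ Rains, \emph{Limits of multivariate elliptic hypergeometric biorthogonal functions}, arXiv:1110.1458.

\bibitem{br2} F.\ J.\ van de Bult and E.\ M.\ Rains, \emph{Limits of multivariate elliptic beta integrals and related bilinear forms}, arXiv:1110.1460.

\bibitem{vd} J.\ F.\ van Diejen, \emph{On certain multiple Bailey, Rogers and Dougall type summation formulas}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 33 (1997), 483--508.

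\bibitem{ga} I.\ Gahramanov and H.\ Rosengren, \emph{Basic hypergeometry of supersymmetric dualities}, Nuclear Phys.\ B 913 (2016), 747--768.

\bibitem{gu} R.\ A.\ Gustafson, \emph{Some $q$-beta integrals on $SU(n)$ and $Sp(n)$ that generalize the Askey--Wilson and Nasrallah--Rahman integrals}, SIAM J.\ Math.\ Anal.\ 25 (1994), 441--449.

\bibitem{if} M.\ Ito and P.\ J.\ Forrester, \emph{$q$-Selberg extensions of Gasper's two stage $q$-beta integrals}, arXiv:2606.01140.

\bibitem{in} M.\ Ito and M.\ Noumi, \emph{A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$}, arXiv:1902.10533.

\bibitem{ky} A.\ P.\ Kels and M.\ Yamazaki, \emph{Elliptic hypergeometric sum/integral transformations and supersymmetric lens index}, SIGMA 14 (2018), 013.

\bibitem{ko} T.\ H.\ Koornwinder, \emph{Askey--Wilson polynomials for root systems of type $BC$}, Contemp.\ Math.\ 138 (1992), 189--204.

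\bibitem{rah} M.\ Rahman, \emph{An integral representation of a ${}_{10}\varphi_9$ and continuous bi-orthogonal ${}_{10}\varphi_9$ rational functions}, Canad.\ J.\ Math.\ 38 (1986), 605--618.

\bibitem{ra1} E.\ M.\ Rains, \emph{$BC_n$-symmetric abelian functions}, Duke Math.\ J.\ 135 (2006), 99--180.

\bibitem{ra2} E.\ M.\ Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann.\ of Math.\ 171 (2010), 169--243.

\bibitem{ro} H.\ Rosengren, \emph{Rahman's biorthogonal rational functions and superconformal indices}, Constr.\ Approx.\ 47 (2018), 529--552; arXiv:1612.05051.

\bibitem{sp1} V.\ P.\ Spiridonov, \emph{Theta hypergeometric integrals}, St.\ Petersburg Math.\ J.\ 15 (2004), 929--967.

\bibitem{sp2} V.\ P.\ Spiridonov, \emph{Rarefied elliptic hypergeometric functions}, Adv.\ Math.\ 331 (2018), 830--873.

\bibitem{tv} V.\ Tarasov and A.\ Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque 246 (1997).

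\end{thebibliography}

\end{document}
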